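\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\CC}{\mathbb C}
\newcommand{\bx}{\mathbf x}
\newcommand{\tQ}{\tilde Q}

\begin{document}

\title{\Large Davey--Stewartson Equations in Three and More Space Dimensions:\\ All Generalized and Quasi-Local Symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the symmetries of all orders of Davey--Stewartson systems in $n\ge3$ space dimensions, with arbitrary signature and arbitrary homogeneous coupling. Even when nested inverses of constant coefficient operators are allowed, every symmetry is a Lie point symmetry, and the algebra is given explicitly. For the (3+1)-dimensional system of plasma physics, the known Kac--Moody type algebra is therefore the whole algebra of generalized and quasi-local symmetries. For that system we also find all local conservation laws and classify the quadratic-phase reductions to constant coefficient Davey--Stewartson equations in (2+1)-dimensions.
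\end{abstract}

\section{Introduction}
This paper is concerned with the symmetries of arbitrary order, local and nonlocal, of the Davey--Stewartson (DS) system
\begin{equation}\label{3D}
\begin{aligned}
&i\psi_t+\psi_{xx}+a_1\psi_{yy}+\psi_{zz}=a_2|\psi|^2\psi+\psi w,\\
&w_{xx}+b_1w_{yy}+w_{zz}=b_2(|\psi|^2)_{yy},
\end{aligned}
\end{equation}
where $a_1,a_2,b_1,b_2$ are nonzero reals. Carbonaro \cite{carb} derived it for modulated electron-acoustic waves. In terms of $V=w+a_2|\psi|^2$ it belongs to the family
\begin{equation}\label{nD}
i\psi_t+A(\partial)\psi=V\psi,\qquad B(\partial)V=C(\partial)|\psi|^2,\qquad \bx\in\mathbb R^n .
\end{equation}
Throughout, $n\ge3$, $A(\xi)=\xi^TA\xi$ is a nondegenerate real quadratic form, and $B,C$ are coprime real homogeneous polynomials of the same degree $d\ge2$. We write
\[
c=C/B,\qquad A(\xi,\eta)=\xi^TA\eta,\qquad \langle\bx,\bx'\rangle=\bx^TA^{-1}\bx'.
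\]
For \eqref{3D} we have $A=\xi_1^2+a_1\xi_2^2+\xi_3^2$, $B=\xi_1^2+b_1\xi_2^2+\xi_3^2$ and $C=a_2B+b_2\xi_2^2$.

The planar equations \cite{ds}
\begin{equation}\label{2D}
\begin{aligned}
&i\Psi_T+\Psi_{XX}+\epsilon_1\Psi_{YY}=\epsilon_2|\Psi|^2\Psi+\Psi\hat w,\\
&\hat w_{XX}+\delta_1\hat w_{YY}=\delta_2(|\Psi|^2)_{YY}
\end{aligned}
\end{equation}
have a Kac--Moody--Virasoro (KMV) point symmetry algebra exactly when $\delta_1=-\epsilon_1$ \cite{cw}. If also $\delta_2=2\epsilon_1\epsilon_2$, they are the integrable systems DS~I ($\epsilon_1>0$) and DS~II ($\epsilon_1<0$). \"Ozemir \cite{oz} computed the point symmetries of \eqref{3D} and found a three-dimensional algebra acting on a Kac--Moody ideal. He also reduced \eqref{3D} to a variable coefficient planar system. Using \cite{go}, he found that its conversion to the KMV case requires $b_1=-a_1$ and the consistency of a system of ODEs, which was left unsolved. For reductions involving all three space directions, no correspondence with \eqref{2D} was found. Point symmetries of a variant with a gain or loss term were later obtained in \cite{gonul}.

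Point symmetries say little about hierarchies of commuting flows. In more than one space dimension these are usually nonlocal, and Mikhailov and Yamilov \cite{my} introduced quasi-local functions to accommodate them; see also \cite{mn,wang}. A different test is that of Zakharov and Schulman \cite{zs}, applied to DS type equations in \cite{shul,eg}. It uses resonant amplitudes to obstruct extra integrals of motion given by power series in the field. It leads one to expect that \eqref{nD} is not integrable, but it does not determine the symmetry algebra. A local result of the kind we seek is known for the Navier--Stokes equations \cite{gy}. We know of no classification of the higher symmetries of \eqref{3D} or \eqref{nD}, local or nonlocal.

We therefore address two questions.
\begin{itemize}
\item What are all the generalized and quasi-local symmetries of \eqref{nD}?
\item Which reductions of the type used in \cite{oz} take \eqref{3D} to \eqref{2D}, and when is the result integrable?
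\end{itemize}
Theorem \ref{main} in Section 2 settles the first, and Theorem \ref{red} in Section 3 settles the second. We borrow the idea of linearizing the symmetry condition into an operator equation from the symmetry approach \cite{mss,my,mn}. The obstruction that we extract from it rests on the fact that for $n\ge3$ any two vectors have a common nonzero orthogonal vector.

\section{Symmetries of Arbitrary Order}
\subsection{Local and quasi-local functions}
Put $\varphi=\bar\psi$ and $\rho=\psi\varphi$. Let $\cO$ denote the smooth complex functions of $(t,\bx)$ on the product of an interval and a ball. Let $\cA\supset\cO$ be a commutative algebra with commuting derivations $D_t,D_1,\dots,D_n$ that extend the partial derivatives. We assume that it contains elements $\psi,\varphi,V$ with
\begin{equation}\label{sys}
D_t\psi=i(A(D)-V)\psi,\quad D_t\varphi=-i(A(D)-V)\varphi,\quad B(D)V=C(D)\rho .
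\end{equation}
A \emph{symmetry} is a solution $(Q,\tQ,R)\in\cA^3$ of the linearized system
\begin{equation}\label{lin}
\begin{gathered}
(iD_t+A(D)-V)Q=R\psi,\qquad (-iD_t+A(D)-V)\tQ=R\varphi,\\
B(D)R=C(D)S,\qquad\text{where } S=\varphi Q+\psi\tQ .
\end{gathered}
\end{equation}

Set $\cA(\xi)=\cA\otimes_\CC\CC(\xi)$. An \emph{operator} of order at most $N$, written $O(N)$, is a formal series $p=\sum_{j\le N}p_j$ with $p_j\in\cA(\xi)$ homogeneous of degree $j$ in $\xi$. Operators are composed by
\[
p\circ q=\sum_\alpha\frac1{\alpha!}\,\partial_\xi^\alpha p\;D^\alpha q ,
\]
so that $\xi_j$ represents $D_j$. Juxtaposition denotes the commutative product of symbols.

We call $\cA$ \emph{admissible} if it has a Fr\'echet derivative with respect to $(\psi,\varphi)$. By this we mean a linear map $F\mapsto F_*=(F_*^1,F_*^2)$ into rows of two operators such that
\begin{itemize}
\item[(i)] $(FG)_*=FG_*+GF_*$, $\psi_*=(1,0)$ and $\varphi_*=(0,1)$;
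\item[(ii)] $(D_jF)_*=\xi_j\circ F_*$ and $(D_tF)_*=\cT F_*:=D_t(F_*)+F_*\circ\Lambda$, where $\Lambda$ is the matrix with rows $(D_t\psi)_*$ and $(D_t\varphi)_*$;
\item[(iii)] $F_*=0$ if and only if $F\in\cO$.
\end{itemize}
These rules and \eqref{sys} force $V_*=c\circ(\varphi,\psi)$ and
\begin{equation}\label{Lam}
\Lambda=i\begin{pmatrix}A-V-\psi\circ c\circ\varphi&-\psi\circ c\circ\psi\\ \varphi\circ c\circ\varphi&-A+V+\varphi\circ c\circ\psi\end{pmatrix}.
\end{equation}
They also show that $f\varphi=0$ with $f\in\cO$ implies $f=0$. Two algebras are of interest.

\medskip\noindent\emph{Local functions.} After a linear change of $\bx$, the monomial $\xi_1^d$ occurs in $B$. The infinitely prolonged system then has the coordinates
\[
t,\quad\bx,\quad\psi_\alpha=D^\alpha\psi,\quad\varphi_\alpha=D^\alpha\varphi,\quad V_{k\alpha}=D_t^kD^\alpha V\ \ (\alpha_1<d).
\]
A local function is a smooth function of finitely many of them on an open box. Local solutions of \eqref{lin} are the generalized symmetries modulo trivial ones \cite{olver}.

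\medskip\noindent\emph{Quasi-local functions.} We use the symbolic representation, as in \cite{mn,wang}. A term of degree $r$ in $\psi$ and $s$ in $\varphi$ is a rational function $f(k_1,\dots,k_r;l_1,\dots,l_s)$ of vectors in $\CC^n$, symmetric in each group. Products are symmetrized. A homogeneous rational function $K(\xi)$ acts on terms of positive degree as multiplication by $K(\sum k_j+\sum l_j)$.

Let $\cQ$ be the smallest algebra containing $1,\psi,\varphi$ whose part of positive degree is stable under every such $K$. Here $D_j$ is the action of $\xi_j$, and $V$ is $c$ applied to $\rho$. The derivation $D_t$ substitutes the right sides of \eqref{sys} into each argument in turn, and it commutes with every $K$. The quasi-local functions are $\cO\otimes\cQ$. They allow inverses of all homogeneous constant coefficient operators, nested to any depth.

\begin{prop}\label{adm}
The local and the quasi-local functions form admissible algebras.
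\end{prop}
\begin{proof}
In $\cQ$, let $f_*^1$ be the expansion of $rf(\xi,k_2,\dots,k_r;l_1,\dots,l_s)$ in decreasing degrees of $\xi$, and define $f_*^2$ likewise. Then (i) holds, and Taylor's formula gives $(KF)_*=K\circ F_*$. By induction the coefficients of $F_*$ lie in $\cQ$. The identity $(D_tF)_*=\cT F_*$ holds for $\psi$ and $\varphi$, and it is preserved by products and by each $K$. A nonzero rational function has a nonzero expansion, so only constants have $F_*=0$. Extending $\cO$-linearly gives (i)--(iii).

For local functions, first regard all the $V_{k\alpha}$ as independent. Put $(\psi_\alpha)_*=(\xi^\alpha,0)$, $(\varphi_\alpha)_*=(0,\xi^\alpha)$ and $(V_{k\alpha})_*=\xi^\alpha\circ\cT^k(c\circ(\varphi,\psi))$, and extend by the chain rule. The map $\cT$ commutes with $\xi_j\circ$ and satisfies $\cT(FG_*)=(D_tF)G_*+F\cT G_*$, so (i) and (ii) hold. The derivative $*$ annihilates $B(D)V-C(D)\rho$ and all its total derivatives. Hence it restricts to the equation manifold.

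It remains to prove (iii). Let $F_*=0$, and suppose that $F$ depends on some coordinate $V_{k\alpha}$. Let $\nu$ be the largest value of $2k+|\alpha|$ among these, and put
\[
\sigma(\omega,\zeta)=\sum_{2k+|\alpha|=\nu}\frac{\partial F}{\partial V_{k\alpha}}\,\omega^k\zeta^\alpha=\sum_k\sigma_k(\zeta)\,\omega^k .
\]
Give $\psi,\varphi,D_j$ weight 1 and $V,D_t$ weight 2. The term of order $j$ in $(V_{k\alpha})_*^1$ is a polynomial in the coordinates, of weight $1+2k+|\alpha|-j$. By \eqref{sys} and \eqref{Lam}, the part of $(V_{k\alpha})^1_*$ that is linear in the coordinates is
\[
\sum_\beta\frac{\varphi_\beta}{\beta!}\,\partial_\eta^\beta\Big[\big(iA(\xi)-iA(\eta)\big)^k(\xi+\eta)^\alpha c(\xi+\eta)\Big]_{\eta=0}.
\]
Take $|\beta|$ so large that $F$ is independent of $\varphi_\beta$. Differentiate the term of order $\nu-|\beta|$ of $F_*^1=0$ with respect to $\varphi_\beta$. By weight, only the linear parts with $2k+|\alpha|=\nu$ contribute. Thus, at each point of the box,
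\[
\partial_\eta^\beta\big[\sigma(iA(\xi)-iA(\eta),\xi+\eta)\,c(\xi+\eta)\big]_{\eta=0}=0\quad\text{for all large }|\beta| .
\]
The bracket is therefore a polynomial in $\eta$.

Put $\zeta=\xi+\eta$ and $\delta=\xi-\eta$. Since $B$ is monic in $\zeta_1$ up to a constant and coprime to $C$, it follows that $B(\zeta)$ divides $\sum_k\sigma_k(\zeta)(iA(\delta,\zeta))^k$. Separating degrees in $\delta$, we see that $B$ divides each $\sigma_k$. But $\sigma_k$ has degree less than $d$ in $\zeta_1$. So $\sigma=0$, a contradiction. Hence $F$ does not involve $V$, and $F_*=0$ says that it does not involve $\psi_\alpha$ or $\varphi_\alpha$ either.
\end{proof}

\subsection{An obstruction on orthogonal pairs}
From now on $\cA$ is any admissible algebra. We extend $*$ to $\cA(\xi)$ by treating $\xi$ as a parameter and calling the new operator variable $\eta$. Each term of $F_*$ then lies in $\cA\otimes\CC(\xi)\otimes\CC(\eta)$, so its denominator is a polynomial in $\xi$ times a polynomial in $\eta$. Such a term can be restricted to the irreducible quadric
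\[
\Sigma=\{(\xi,\eta)\in\CC^{2n}:A(\xi,\eta)=0\},
\]
because $\Sigma$ projects onto both factors. We write $\cD=2A(\xi,D)$, and $\equiv$ means equality modulo $\cO(\xi)=\cO\otimes\CC(\xi)$.

\begin{lemma}\label{div}
Let $F,G\in\cA(\xi)$ and $G\equiv\cD F$. If $G\equiv0$, then $F\equiv0$. In general, the leading term of each component of $G_*$ vanishes on $\Sigma$.
\end{lemma}
\begin{proof}
We have $G_*=2A(\xi,\eta)\circ F_*$. So the leading term of each component of $G_*$ is $2A(\xi,\eta)$ times that of $F_*$. Both claims follow, the first by (iii).
\end{proof}

\begin{lemma}\label{geo}
Let $e,e_1,p$ be rational functions on $\CC^n$, with $p$ homogeneous of degree $N$.
\begin{itemize}
\item[(a)] If $e_1(\xi)=e(\eta)$ on $\Sigma$, then both are constant. In particular, $e(\xi)+e(\eta)=0$ on $\Sigma$ forces $e=0$.
\item[(b)] If $\eta\cdot\partial p(\xi)=0$ on $\Sigma$, then $p$ is a constant multiple of $A^{N/2}$ for even $N$, and $p=0$ for odd $N$.
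\item[(c)] If $N=1$ and $\eta\cdot\partial p(\xi)=e(\eta)$ on $\Sigma$, then $p$ is linear.
\end{itemize}
\end{lemma}
\begin{proof}
The triples $(\xi,\eta,\eta')$ with $\xi\ne0$ and $A(\xi,\eta)=A(\xi,\eta')=0$ form a vector bundle, hence an irreducible variety. Since $n\ge3$, it projects onto all pairs $(\eta,\eta')$. In (a) this gives $e(\eta)=e(\eta')$ identically.

In (b), $\partial p$ is parallel to the vector $A\xi$. Euler's identity gives $A(\xi)\,\partial p=Np\,A\xi$, so $p^2/A^N$ is constant. The claim follows because $A$ is not a square.

In (c), the same triples give $e(\eta+\eta')=e(\eta)+e(\eta')$. Thus $e=v\cdot\eta$ for a constant vector $v$, and (b) applies to $p-v\cdot\xi$.
\end{proof}

By expanding in a basis, we may use Lemma \ref{geo} for functions with coefficients in $\cA$. By (a), the function
\[
\Gamma=c(\xi)+c(\eta)
\]
is a nonzero element of the function field of $\Sigma$. It can therefore be cancelled from identities on $\Sigma$.

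\subsection{Solution of the determining equations}
Let $(Q,\tQ,R)$ be a symmetry. Let $P=\left(\begin{smallmatrix}p&q\\ \tilde q&\tilde p\end{smallmatrix}\right)$ be the matrix with rows $Q_*$ and $\tQ_*$, and choose $N\ge2$ with $P=O(N)$. The last equation of \eqref{lin} gives $R_*=c\circ S_*$. Applying $*$ to the other two gives
\begin{equation}\label{Lax}
D_tP=[\Lambda,P]+i\begin{pmatrix}-R-cS&-2c\psi Q\\2c\varphi\tQ&R+cS\end{pmatrix}+O(-1).
\end{equation}
Any statement about $p$ has a mirror statement about $\tilde p$, obtained by exchanging $\psi\leftrightarrow\varphi$, $Q\leftrightarrow\tQ$ and $i\leftrightarrow-i$.

The leading part of $\Lambda$ is $\operatorname{diag}(iA,-iA)$. So the off-diagonal entries of \eqref{Lax} show that $q$ and $\tilde q$ are $O(N-2)$, with
\begin{equation}\label{off}
q_{N-2}=-ic\psi^2\,\frac{p_N-\tilde p_N}{2iA},\qquad \tilde q_{N-2}=ic\varphi^2\,\frac{p_N-\tilde p_N}{2iA}.
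\end{equation}
Consequently the terms of order $N-2$ in $\Lambda_{12}\circ\tilde q-q\circ\Lambda_{21}$ cancel. Put
\[
U=V+c\rho,\qquad H=-i\Lambda_{11}=A-U+O(-1).
\]
The $(1,1)$ entry of \eqref{Lax} becomes
\begin{equation}\label{scalar}
[H,p]+iD_tp=R+cS+O(N-3).
\end{equation}
For any $s=O(j)$, the terms of orders $j+1$, $j$ and $j-1$ in $[H,s]+iD_ts$ are
\begin{equation}\label{three}
\cD s_j,\qquad \cD s_{j-1}+\cL s_j,\qquad \cD s_{j-2}+\cL s_{j-1}+\{s_j,U\},
\end{equation}
where $\cL=iD_t+A(D)$ and $\{a,b\}=\partial_\xi a\cdot Db-\partial_\xi b\cdot Da$.

Since $U_*^1=\Gamma\varphi+O(-1)$, for $f\in\cO(\xi)$ we have
\begin{equation}\label{tops}
\{f,U\}_*^1=\Gamma\varphi\;\eta\cdot\partial_\xi f+O(0),\qquad (D_tU)_*^1=i\Gamma\varphi A(\eta)+O(1),
\end{equation}
where orders refer to $\eta$.

\medskip\noindent\textbf{Step 1: the leading term.}
For $s=p$ and $j=N$, all three expressions \eqref{three} vanish. The first two and Lemma \ref{div} give $p_N,p_{N-1}\in\cO(\xi)$. The third then reads $\{p_N,U\}\equiv-\cD p_{N-2}$. By Lemma \ref{div} and \eqref{tops}, $\eta\cdot\partial_\xi p_N=0$ on $\Sigma$.

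By Lemma \ref{geo}(b), $p_N=0$ if $N$ is odd. If $N=2k$, then $p_N=i\tau A^k$ with $\tau\in\cO$, and $\cD p_N=0$ shows that $\tau=\tau(t)$.

\medskip\noindent\textbf{Step 2: the order is at most two.}
Let $N=2k$ and $s=p-i\tau H^k=O(N-1)$, where $H^k$ is the $k$-fold composition. As $H^k=A^k-kA^{k-1}U+O(N-3)$, equation \eqref{scalar} turns into
\[
[H,s]+iD_ts=\tau'A^k-kA^{k-1}D_t(\tau U)+R+cS+O(N-3).
\]
Its terms of orders $N$ and $N-1$ are
\begin{equation}\label{kill}
\cD s_{N-1}=\tau'A^k,\qquad \cD s_{N-2}+\cL s_{N-1}=0 .
\end{equation}
Hence $s_{N-1},s_{N-2}\in\cO(\xi)$. The term of order $N-2$ now gives
\begin{equation}\label{key}
\cD s_{N-3}\equiv-kA^{k-1}D_t(\tau U)-\{s_{N-1},U\}+\delta_{k1}(R+cS).
\end{equation}
If $k\ge2$, Lemma \ref{div} and \eqref{tops} show that $\tau A(\xi)^{k-1}A(\eta)\Gamma\varphi$ vanishes on $\Sigma$. So $\tau=0$.

Thus for $N\ge3$ we have $p_N=0$, and $\tilde p_N=0$ by the mirror argument. Therefore $P=O(N-1)$. By descent we may take $N=2$.

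\medskip\noindent\textbf{Step 3: the first order term.}
Put $R_1=R-D_t(\tau V)$ and $S_1=S-D_t(\tau\rho)$. Then $B(D)R_1=C(D)S_1$, so $R_{1*}=c(\eta)\circ S_{1*}$. Applying $*$ to \eqref{key} with $k=1$ gives
\[
(\cD s_{-1})_*=\Gamma\circ S_{1*}-\{s_1,U\}_* .
\]
If $S_{1*}^1$ had order greater than one, Lemma \ref{div} would make its leading term vanish on $\Sigma$. That term depends on $\eta$ alone, so it would be zero. Hence the order is at most one. By \eqref{tops}, the first order term $e(\eta)$ of $S^1_{1*}$ equals $\varphi\,\eta\cdot\partial_\xi s_1$ on $\Sigma$. Lemma \ref{geo}(c) yields $s_1=v\cdot\xi$ with $v\in\cO^n$.

The first equation of \eqref{kill} is now the Killing equation with a homothety term for the flat metric $\langle\,,\rangle$. Its solutions are
\begin{equation}\label{v}
v=\tfrac12\tau'\bx+M(t)\bx+g(t),\qquad MA+AM^T=0 .
\end{equation}

\medskip\noindent\textbf{Step 4: the form of $R$ and $S$.}
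Let $\hat M=(M^T\xi)\cdot\partial_\xi$ and $\beta=-\hat Mc$. Since $c$ has degree zero and $v$ is affine in $\bx$,
\[
\{s_1,U\}=v\cdot DU+\beta\rho,\qquad [c,v\cdot\xi]=-\beta .
\]
Put $R_2=R_1-v\cdot DV$ and $S_2=S_1-v\cdot D\rho$. Then
\begin{equation}\label{S2}
R_{2*}=c(\eta)\circ S_{2*}-\beta(\eta)\circ\rho_*,\qquad
(\cD s_{-1})_*=\Gamma\circ S_{2*}-\big(\beta(\xi)+\beta(\eta)\big)\circ\rho_* .
\end{equation}
As in Step 3, $S_{2*}^1$ has order at most zero, and its term $e(\eta)$ of order zero satisfies
\[
\Gamma\,e(\eta)=\big(\beta(\xi)+\beta(\eta)\big)\varphi\quad\text{on }\Sigma .
\]
Exchanging $\xi$ and $\eta$ gives $e(\xi)=e(\eta)$ on $\Sigma$. By Lemma \ref{geo}(a), $e$ is independent of $\eta$. The same lemma, applied to $ce-\beta\varphi$, gives $ce=\beta\varphi$. So $\beta/c$ is independent of $\xi$, that is,
\begin{equation}\label{gam}
\hat Mc=-\gamma(t)\,c .
\end{equation}
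Now \eqref{S2} reads $(\cD s_{-1})_*=\Gamma\circ(S_2-\gamma\rho)_*$. By Lemma \ref{div}, neither component of $(S_2-\gamma\rho)_*$ can have a nonzero leading term. So this row vanishes, and $R_{2*}=0$ by \eqref{S2}. By (iii),
\begin{equation}\label{RS}
R=D_t(\tau V)+v\cdot DV+r,\quad r\in\cO,\qquad S\equiv D_t(\tau\rho)+v\cdot D\rho+\gamma\rho .
\end{equation}

\medskip\noindent\textbf{Step 5: the form of $Q$ and $\tQ$.}
The mirror argument gives the same formula for $S$ with functions $\tilde\tau,\tilde v,\tilde\gamma$. The terms of orders two and one in $S_*^1$ show that $\tilde\tau=\tau$ and $\tilde v=v$. Together with \eqref{off}, this gives
\[
P=\tau\Lambda+v\cdot\xi+\operatorname{diag}(s_0,\tilde s_0)+O(-1),\qquad s_0,\tilde s_0\in\cO(\xi).
\]
Let $Q^\circ=Q-\tau D_t\psi-v\cdot D\psi$ and $\tQ^\circ=\tQ-\tau D_t\varphi-v\cdot D\varphi$. By \eqref{RS}, $\varphi Q^\circ+\psi\tQ^\circ\equiv(\tau'+\gamma)\rho$. The terms of order zero in the Fr\'echet derivative of this relation are
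\[
\tQ^\circ=(\tau'+\gamma-s_0)\varphi,\qquad Q^\circ=(\tau'+\gamma-\tilde s_0)\psi .
\]
Evaluating at a generic $\xi$, we obtain $Q^\circ=\lambda\psi$ and $\tQ^\circ=\tilde\lambda\varphi$ with $\lambda,\tilde\lambda\in\cO$ and $\lambda+\tilde\lambda=\tau'+\gamma$. Write $\lambda=\kappa-i\Phi$ and $\tilde\lambda=\kappa+i\Phi$, where $\kappa=(\tau'+\gamma)/2$. Then
\begin{equation}\label{Q}
Q=\tau D_t\psi+v\cdot D\psi+(\kappa-i\Phi)\psi,\qquad \tQ=\tau D_t\varphi+v\cdot D\varphi+(\kappa+i\Phi)\varphi .
\end{equation}

\medskip\noindent\textbf{Step 6: the remaining equations.}
With \eqref{v}, \eqref{RS} and \eqref{Q}, the first equation of \eqref{lin} reduces to
\[
(iv_t+2A\lambda_\bx)\cdot D\psi+(i\lambda_t+A(\partial)\lambda-r)\psi=0 .
\]
This equation and its mirror are equivalent to
\[
\Phi_\bx=\tfrac12A^{-1}v_t,\qquad r=\Phi_t,\qquad \kappa'=A(\partial)\Phi .
\]
The matrix $A^{-1}M'$ is antisymmetric, so the first of these forces $M'=0$. Hence $\gamma$ is constant, and
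\[
\Phi=\tfrac18\tau''\langle\bx,\bx\rangle+\tfrac12\langle g',\bx\rangle-m(t).
\]
The third becomes $\tau''/2=n\tau''/4$. Since $n\ne2$, we get $\tau''=0$.

Conversely, take $\tau$ affine, $g$ and $m$ arbitrary, and a constant $M$ satisfying \eqref{v} and \eqref{gam}. The first two equations of \eqref{lin} hold by the computation just made. Coprimality and \eqref{gam} give $\hat MB=\mu B$ and $\hat MC=(\mu-\gamma)C$ for a constant $\mu$. Also $B(\partial)\Phi_t=0$, because $d\ge2$. Therefore
\[
B(D)R-C(D)S=\big(\tau D_t+v\cdot D+(1+\tfrac d2)\tau'+\mu\big)\big(B(D)V-C(D)\rho\big)=0 .
\]

\subsection{The symmetry algebra}
Let $\mathsf E=\psi\partial_\psi+\varphi\partial_\varphi$ and $\mathsf J=i(\psi\partial_\psi-\varphi\partial_\varphi)$. Define the Lie algebra
\[
\mathfrak h=\{M:\ MA+AM^T=0,\ \ \hat Mc=-\gamma_Mc\ \text{ for some constant }\gamma_M\}.
\]
Up to sign, the symmetries found above are the characteristics of linear combinations of
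\begin{equation}\label{gen}
\begin{aligned}
X_1&=\partial_t,\\
X_2&=2t\partial_t+\bx\cdot\partial_\bx-\mathsf E-2V\partial_V,\\
X_M&=M\bx\cdot\partial_\bx-\tfrac12\gamma_M\mathsf E,\qquad M\in\mathfrak h,\\
Y(g)&=g\cdot\partial_\bx+\tfrac12\langle g',\bx\rangle\,\mathsf J-\tfrac12\langle g'',\bx\rangle\,\partial_V,\\
W(m)&=-m\,\mathsf J+m'\partial_V .
\end{aligned}
\end{equation}
Here $g(t)$ is an arbitrary vector function and $m(t)$ an arbitrary scalar function. A symmetry is real, meaning $\tQ=\bar Q$ and $R=\bar R$, exactly when all these parameters are real. The commutators that can be nonzero are
\begin{align*}
&[X_1,X_2]=2X_1,&&[X_1,Y(g)]=Y(g'),&&[X_1,W(m)]=W(m'),\\
&[X_M,X_{\tilde M}]=-X_{[M,\tilde M]},&&[X_2,Y(g)]=Y(2tg'-g),&&[X_2,W(m)]=W(2tm'),
\end{align*}
\[
[X_M,Y(g)]=-Y(Mg),\qquad [Y(g_1),Y(g_2)]=\tfrac12W\big(\langle g_1',g_2\rangle-\langle g_1,g_2'\rangle\big).
\]
We have proved our main result.

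\begin{thm}\label{main}
Let $n\ge3$, let $A$ be nondegenerate, and let $B,C$ be coprime and homogeneous of the same degree $d\ge2$. Every symmetry of \eqref{nD} with values in an admissible algebra is a Lie point symmetry. In particular, this holds for generalized symmetries and for quasi-local symmetries of any order, with explicit dependence on $t$ and $\bx$ allowed. In each case the symmetry algebra is
\[
L=\big(\{X_1,X_2\}\oplus\{X_M:M\in\mathfrak h\}\big)\ltimes\{Y(g),W(m)\}.
\]
\end{thm}

For \eqref{3D}, $c=a_2+b_2\xi_2^2/B$. Setting $\xi_2=0$ in \eqref{gam} gives $\gamma=0$. Then $\hat MB=\mu B$ and $\hat MC=\mu C$ imply $\hat M\xi_2=\frac12\mu\xi_2$. Since $A$ is diagonal, $M$ has zero diagonal, so $\hat M\xi_2=0$. Thus $\mathfrak h$ consists of the rotations in the $(x,z)$-plane. Hence \emph{the point symmetry algebra found in \cite{oz} is the entire algebra of generalized and quasi-local symmetries of \eqref{3D}}, for all values of the parameters.

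The hypothesis $n\ge3$ is essential. For DS~I and DS~II,
\[
c=\epsilon_2\,\frac{\xi_1^2+\epsilon_1\xi_2^2}{\xi_1^2-\epsilon_1\xi_2^2}.
\]
On $\Sigma$ the vector $\eta$ is proportional to $(\epsilon_1\xi_2,-\xi_1)$, so $\Gamma$ vanishes identically there. The obstruction in Steps 1 and 2 then disappears, which leaves room for the DS hierarchies. Lemma \ref{geo}(a) shows that no choice of coefficients produces this cancellation for $n\ge3$.

\subsection{Conservation laws}
System \eqref{3D} is in Kovalevskaya form with respect to $x$. Its local conservation laws modulo trivial ones therefore correspond bijectively to their multipliers restricted to solutions \cite[Section 4.3]{olver}.

Write the equations as
\[
\Delta_1=i\psi_t+A(D)\psi-V\psi,\qquad \Delta_2=\bar\Delta_1,\qquad \Delta_3=B(D)V-C(D)\rho .
\]
Suppose that $\tQ\Delta_1+Q\Delta_2+\chi\Delta_3$ is a total divergence. Applying the Euler operators and restricting to solutions shows that $(Q,\tQ,R)$ is a local symmetry with
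\[
R=C(D)\chi,\qquad S=B(D)\chi .
\]
Suppose that $\chi$ depends on some $V_{k\alpha}$, and take $k$ maximal. Let $\sigma(\zeta)$ be the top degree part of $\sum_\alpha(\partial\chi/\partial V_{k\alpha})\zeta^\alpha$. The corresponding polynomial for $C(D)\chi$ is the remainder of $C\sigma$ modulo $B$. By coprimality it is nonzero, and its degree is at least two. This contradicts \eqref{RS}.

So $\chi$ is free of the coordinates $V_{k\alpha}$, and hence so is $R$. This gives $\tau=0$ and $v=0$. Then $Q=im\psi$, $\tQ=-im\varphi$, $R=-m'$ and $S=0$. From $B\circ\chi_*=0$ we get $\chi\in\cO$, and therefore
\begin{equation}\label{chi}
\chi_{xx}+b_1\chi_{yy}+\chi_{zz}=0,\qquad b_2\chi_{yy}=-m'(t).
\end{equation}
Conversely, under \eqref{chi}, integration by parts turns $\tQ\Delta_1+Q\Delta_2+\chi\Delta_3$ into $D_t(m\rho)$ plus a spatial divergence. We conclude the following.

\begin{cor}
The local conservation laws of \eqref{3D} of all orders, modulo trivial ones, are in bijection with the solutions $(m(t),\chi(t,x,y,z))$ of \eqref{chi}. Each is equivalent to a conservation law with density $m(t)|\psi|^2$.
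\end{cor}

\section{Invariant Solutions}
\subsection{Reductions to the planar system}
We return to \eqref{3D}, with $\bx=(x,y,z)^T$. The reductions by the Kac--Moody ideal in \cite{oz}, and the changes of variables that follow them there, lead to substitutions
\begin{equation}\label{ans}
\psi=\varrho(t)\,e^{i\Phi}\,\Psi\big(T(t),E(t)\bx+e(t)\big),\qquad V=T'\,\hat V+V_0(t,\bx).
\end{equation}
Here $\hat V=\hat w+\epsilon_2|\Psi|^2$, $\varrho>0$ and $T'\ne0$. The $2\times3$ matrix $E$ has rank two, and $\Phi$ is a real polynomial of degree at most two in $\bx$. We call \eqref{ans} a \emph{quadratic-phase reduction} if it takes every local solution of \eqref{2D}, with given nonzero constants, to a solution of \eqref{3D}. Let $A_0,B_0,C_0$ be the quadratic forms of \eqref{2D}, defined as for \eqref{3D}.

The group of $Y$ and $W$ replaces $\Phi$ by $\Phi(t,\bx+q)-\frac12\langle q',\bx\rangle+m$, with $q(t)$ and $m(t)$ arbitrary. Solving the linear equation $q'=2A\Phi_\bx(t,q)$, we may assume that $\Phi=\frac14\langle\bx,\Theta(t)\bx\rangle$ with $\Theta A$ symmetric. Substitute \eqref{ans} and split with respect to the free derivatives of $\Psi$ and $\hat V$. This gives $e'=0$, so that a translation of $X,Y$ removes $e$, together with
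\begin{gather}
A(E^T\eta)=T'A_0(\eta),\quad B(E^T\eta)=\mu B_0(\eta),\quad \varrho^2C(E^T\eta)=\mu T'C_0(\eta),\label{r1}\\
E'=-E\Theta,\qquad \varrho'/\varrho=-\tfrac12\operatorname{tr}\Theta,\label{r2}\\
V_0=-\Phi_t-\Phi_\bx^TA\Phi_\bx,\qquad B(\partial)V_0=0 .\label{r3}
\end{gather}
The factor $\mu(t)$ is nonzero, since $B$ does not vanish on a plane. These conditions are necessary and sufficient.

As $C_0/B_0$ is not constant, the row space of $E$ is not the plane $\xi_2=0$. It therefore has a basis $n_1,n_2$, where
\[
n_0=(\cos\vartheta,0,\sin\vartheta),\quad n_1=(-\sin\vartheta,0,\cos\vartheta),\quad n_2=(0,1,0)-hn_0
\]
for smooth functions $\vartheta(t)$ and $h(t)$. At the point $\zeta_1n_1+\zeta_2n_2$ we have
\[
A=\zeta_1^2+(a_1+h^2)\zeta_2^2,\qquad B=\zeta_1^2+(b_1+h^2)\zeta_2^2,\qquad C=a_2B+b_2\zeta_2^2 .
\]
The first two forms are nondegenerate by \eqref{r1}. The eigenvalues of $C$ relative to $B$ are the distinct numbers $a_2$ and $a_2+b_2/(b_1+h^2)$. By \eqref{r1} they equal $T'/\varrho^2$ times two constants. Since $a_2\neq0$, both $T'/\varrho^2$ and $h$ are constant.

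The rows of $E$ are eigenvectors of this pair of forms, so they are multiples of $n_1$ and $n_2$ in some order. By the first equation of \eqref{r1}, the multipliers are constants times $|T'|^{1/2}$. After rescaling the planar variables by constants, and possibly exchanging $X$ and $Y$, there is a function $\ell(t)>0$ with
\[
E=\frac1\ell\begin{pmatrix}n_1\\n_2\end{pmatrix},\qquad T'=\frac1{\ell^2},\qquad \varrho=\frac1\ell .
\]

Now \eqref{r2} reads $n_j\Theta=(\ell'/\ell)n_j-n_j'$ for $j=1,2$, and $\operatorname{tr}\Theta=2\ell'/\ell$. We have $n_1'=-\vartheta'n_0$ and $n_2'=-h\vartheta'n_1$. The symmetry of $\Theta A$ requires $n_1'An_2^T=n_2'An_1^T$, which is $h\vartheta'=0$.

The solution $\Theta$ is unique. Indeed, the difference of two solutions is a traceless multiple of $g\langle g,\cdot\rangle$, where $g=(\cos\vartheta,h,\sin\vartheta)^T$ spans $\ker E$. This multiple is zero because $\langle g,g\rangle=(a_1+h^2)/a_1\ne0$. With $u_j=n_j\bx$ and $h\vartheta'=0$, substitution shows that \eqref{r2} and the first equation of \eqref{r3} are solved by
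\begin{equation}\label{PhiV}
\begin{aligned}
\Phi&=\frac{\ell'}{4\ell}\Big(u_1^2+\frac{u_2^2}{a_1+h^2}\Big)+\frac{\vartheta'}2\,u_0u_1,\\
V_0&=-\frac{\ell''}{4\ell}\Big(u_1^2+\frac{u_2^2}{a_1+h^2}\Big)-\frac{\vartheta''}2\,u_0u_1-\frac{\vartheta'^2}4\,(3u_1^2-u_0^2).
\end{aligned}
\end{equation}
Finally,
\[
B(\partial)V_0=-\frac{\ell''}{2\ell}\Big(1+\frac{b_1+h^2}{a_1+h^2}\Big)-\vartheta'^2 .
\]
Setting this to zero completes the classification.

\begin{thm}\label{red}
Up to the group of $Y,W$ and constant rescalings, translations and relabellings of the planar variables, the quadratic-phase reductions of \eqref{3D} are exactly
\[
\psi=\frac{e^{i\Phi}}{\ell}\,\Psi\Big(T,\frac{u_1}\ell,\frac{u_2}\ell\Big),\qquad
w=\frac1{\ell^2}\,\hat w\Big(T,\frac{u_1}\ell,\frac{u_2}\ell\Big)+V_0,\qquad T=\int\frac{dt}{\ell^2},
\]
with $\Phi$ and $V_0$ given by \eqref{PhiV}. Here $h$ is a constant with $(a_1+h^2)(b_1+h^2)\ne0$, and
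\begin{equation}\label{ode}
h\vartheta'=0,\qquad (a_1+b_1+2h^2)\,\ell''+2a_1\vartheta'^2\,\ell=0 .
\end{equation}
The planar system has $(\epsilon_1,\epsilon_2,\delta_1,\delta_2)=(a_1+h^2,\,a_2,\,b_1+h^2,\,b_2)$.
\end{thm}

These solutions are invariant under $Y(g)$ with $g=(\cos\vartheta,h,\sin\vartheta)^T$. For constant $\vartheta$ and $\ell$, they are the elementary solutions that do not vary along a fixed direction.

\subsection{Integrable and rotating reductions}
The KMV condition $\delta_1=-\epsilon_1$ means $2h^2=-(a_1+b_1)$. In that case $\epsilon_1=(a_1-b_1)/2$, and \eqref{ode} reduces to $\vartheta'=0$.

\begin{cor}
System \eqref{3D} has a quadratic-phase reduction to a planar system with KMV symmetry if and only if $a_1+b_1\le0$ and $a_1\ne b_1$. In such a reduction $\vartheta$ is constant and $\ell(t)$ is arbitrary. The planar system is DS~I or DS~II if and only if also $b_2=a_2(a_1-b_1)$. It is DS~I for $a_1>b_1$ and DS~II for $a_1<b_1$.
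\end{cor}

The condition $b_1=-a_1$ of \cite{oz} is the boundary case $h=0$. Oblique directions extend it to an open set of parameters.

Time-dependent directions occur precisely when $h=0$ and $a_1+b_1\ne0$. Then $\vartheta(t)$ is arbitrary and \eqref{ode} is a linear equation for $\ell$. Every solution of the planar system thus generates a family of solutions of \eqref{3D} whose direction of invariance turns at any prescribed rate. For instance, if $a_1(a_1+b_1)<0$ one may take, for all $t$,
\[
\vartheta=\omega t,\qquad \ell=\cosh\nu t,\qquad \nu^2=-\frac{2a_1\omega^2}{a_1+b_1}.
\]

\section{Conclusion}
We have found all generalized and quasi-local symmetries of the DS systems \eqref{nD} in three or more space dimensions. They are the point symmetries \eqref{gen}. Consequently, no member of the family has a quasi-local hierarchy of higher flows. For \eqref{3D}, the algebra of \cite{oz} is complete at every order, and the local conservation laws are given by \eqref{chi}. The reductions of \eqref{3D} to the constant coefficient planar system are governed by the two conditions \eqref{ode}.

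Two limits of these results should be kept in mind. Theorem \ref{main} does not cover nonlocal variables that lie outside admissible algebras. Theorem \ref{red} classifies substitutions of the form \eqref{ans} only.

\end{document}
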